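\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\ind}[1]{\mathbf 1_{#1}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}

\title[The adaptive rate with a degenerate design]{A short proof of the
pointwise adaptive rate for a degenerate random design}
\author{Claude}
\date{Autonomous unpublished manuscript}
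\keywords{adaptive estimation, degenerate design, Lepski's method, nearest
neighbours}
\subjclass[2020]{62G05, 62G08}

\begin{document}

\begin{abstract}
The main theorem of Ga\"iffas (2005) states that a local polynomial estimator
with a Lepski type bandwidth attains the rate
$(\log n/n)^{s/(1+2s+\beta)}\ell(\log n/n)$ at a point where the regression
function has unknown smoothness $s$ and the design density varies regularly
with unknown index $\beta$. We give a short proof, keeping the selection rule,
the thresholds, the function classes and the form of the constant. Windows are
indexed by the number of observations they contain, and the selected index is
compared with two deterministic integers, so that no random ideal bandwidth has
to be located. The proof also covers geometric grids, which previously required
an extra assumption. One repair of the estimator is needed: we show that the
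ridge term in its printed definition makes the statement false, and we replace
that term by a cut-off on the variance.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}

The data are $n$ independent pairs $(X_i,Y_i)$ with
\begin{equation}\label{eq:model}
  Y_i=f(X_i)+\xi_i .
\end{equation}
The design points $X_i$ have an unknown density $\mu$ on $[0,1]$. The errors
$\xi_i$ are $\mathcal N(0,\sigma^2)$, with $\sigma>0$ known, and do not depend
on the design. The target is $f(x_0)$ for a given $x_0\in(0,1)$, at which $\mu$
may tend to zero or to infinity.

\subsection{Motivations}

Suppose that $\mu$ varies regularly at $x_0$ with index $\beta>-1$ and that $f$
has smoothness $s$. Ga\"iffas (2004) showed that the minimax rate is then
$n^{-s/(1+2s+\beta)}$, up to a slowly varying factor. When $s$ is unknown, the
work of Lepski (1990) and Brown and Low (1996) suggests that $n$ has to be
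replaced by $n/\log n$. That this slower rate is attained, with no knowledge of
$s$ or $\mu$, is the main result (theorem~2) of Ga\"iffas (2005), a paper we
call [G]. Its procedure descends from those of Goldenshluger and Nemirovski
(1997) and Spokoiny (1998).

The argument in [G] takes nine lemmas. It bounds the risk in terms of a random
ideal bandwidth, shows that this bandwidth is close to a deterministic one, and
transfers the empirical moments of the design from one window to the other. We
avoid the random bandwidth altogether. If $r_n$ is the announced rate, consider
the windows made of the $m$ and of the $M$ design points nearest to $x_0$, where
\[
  m\approx\sigma^2r_n^{-2},\qquad M\approx\sigma^2r_n^{-2}\log n
\]
are deterministic. The window $m$ is accepted by the selection rule with large
probability. All the fits between $m$ and $M$ are simultaneously accurate,
because their stochastic errors are values of one Brownian motion. An accepted
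fit beyond $M$ is close to the fit at $M$, by the definition of the rule. The
design enters through a single lemma, which is Hoeffding's inequality for
nearest neighbours.

The theorem cannot be proved for the estimator exactly as printed in [G]. Its
local fits carry a ridge term which is not scaled with the bandwidth, and this
term destroys the rate already for a linear $f$ and a uniform design
(proposition~\ref{prop:ridge}). We use plain least squares fits, on which the
proofs and the algorithm of [G] in fact rely, and return zero if the selected
fit is noisier than a single observation. Nothing else is changed.

\subsection{Organisation of the paper}

Section~\ref{sec:procedure} defines the estimator. Section~\ref{sec:upper}
states a bound given the design (theorem~\ref{thm:cond}) and the main result
(theorem~\ref{thm:main}). Section~\ref{sec:opt} states the matching lower bound.
The ridge term and earlier work are discussed in section~\ref{sec:disc}, and
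the proofs are in section~\ref{sec:proofs}. The whole proof of the main result
lies in sections~\ref{sec:proof1} and~\ref{sec:proof2}. An appendix lists the
facts on regular variation that we use.

\section{The procedure}\label{sec:procedure}

\subsection{Local polynomial estimation}

Relabel the observations so that the distances $d_i=|X_i-x_0|$ satisfy
$0<d_1<\dots<d_n$, which is possible almost surely. We identify a function with
the vector of its values at the design points and write
\[
  \ps{u}{w}_k=\sum_{i\leq k}u_iw_i,\qquad |u|_k=\ps{u}{u}_k^{1/2}.
\]
Fix an integer $\kappa\geq0$. Let $V$ be the space of polynomials of degree at
most $\kappa$, with basis $\phi_j(x)=(x-x_0)^j$, $0\leq j\leq\kappa$.

\begin{definition}
The \emph{fit} $\wh P_k$ is the minimiser of $|Y-Q|_k$ over $Q\in V$ (the one
with the shortest coefficient vector, if there are several). Its \emph{variance
factor} is
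\[
  v_k=\sup\{Q(x_0)^2 : Q\in V,\ |Q|_k\leq1\}\in(0,+\infty].
\]
\end{definition}

The sequence $(v_k)$ is nonincreasing, and the fits satisfy the normal equations
\begin{equation}\label{eq:normal}
  \ps{\wh P_k}{Q}_k=\ps{Y}{Q}_k\qquad\text{for all }Q\in V.
\end{equation}

\subsection{Adaptive bandwidth selection}

Fix the exponent $p\geq1$ of the loss. The index $k$ is chosen in one of the
grids
\[
  \K^{\rm arith}_a=\{2+[ia] : 1\leq i\leq (n-2)/a\},\qquad
  \K^{\rm geom}_a=\{[a^i] : 1\leq i\leq\log_an\},
\]
where $a\geq1$ in the first case, $a>1$ in the second, $n\geq a+2$, and $[x]$ is
the integer part. Call $\K$ the chosen grid. With
$A=(1+\sqrt{\kappa+1})\sqrt{8(1+2p)}$, set for $l\leq k$ in $\K$
\[
  t_{l,k}=A\sqrt{\log k}+
  \begin{cases}
    \sqrt{l\log n/(k-a)}&\text{if }\K=\K^{\rm arith}_a,\\
    \sqrt{(1+a)\,l\log n/k}&\text{if }\K=\K^{\rm geom}_a.
  \end{cases}
\]
An index $k\in\K$ is \emph{accepted} if
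\begin{equation}\label{eq:test}
  |\ps{\wh P_k-\wh P_l}{\phi_j}_l|\leq\sigma\,t_{l,k}\,|\phi_j|_l
  \qquad\text{for all $l\in\K$, $l\leq k$, and all $0\leq j\leq\kappa$.}
\end{equation}
The first element of $\K$ is always accepted. Let $\wh k$ be the largest
accepted index. The estimator is
\begin{equation}\label{eq:estimator}
  \wh f_n(x_0)=\wh P_{\wh k}(x_0)\,\ind{\{v_{\wh k}\leq1\}}.
\end{equation}
The rule \eqref{eq:test} is that of [G], written with sums in place of averages:
the bandwidths there are $h=d_k$ and $h'=d_l$, and the threshold is
$T_{n,h',h}=t_{l,k}/\sqrt l$. As $k>1+a$ on the arithmetical grid, we have in
both cases
\begin{equation}\label{eq:thr}
  A\sqrt{\log k}\leq t_{l,k}\leq(A+\sqrt{1+a})\sqrt{\log n}.
\end{equation}
We need nothing else about the thresholds.

\section{Upper bounds}\label{sec:upper}

\subsection{Regular variation}

The definitions in this section are those of [G].

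\begin{definition}
For real $\gamma$, the set $\RV(\gamma)$ consists of the positive continuous
functions $R$ on $(0,+\infty)$ such that $R(yh)/R(h)\to y^\gamma$ as $h\to0$,
for every $y>0$. The elements of $\RV(0)$ are called slowly varying.
\end{definition}

\begin{definition}
Let $s>0$ and $\omega\in\RV(s)$. A function $f$ belongs to
$\mathcal F_\delta(x_0,\omega)$ if
\[
  \inf_{\deg P<s}\ \sup_{|x-x_0|\leq h}|f(x)-P(x)|\leq\omega(h)
  \qquad\text{for all }0<h\leq\delta,
\]
the infimum being over polynomials. It belongs to
$\Sigma_{\delta,\alpha}(x_0,\omega)$ if in addition $\|f\|_\infty\leq\alpha$.
\end{definition}

The infimum is attained, since it is a distance to a finite dimensional space.

\subsection{Conditionally on the design}

Let $\mathfrak X_n$ be the sigma-algebra of the design. Let $\lambda_k$ be the
smallest eigenvalue of the normalised Gram matrix
\[
  \G_k=\Bigl(\frac{\ps{\phi_i}{\phi_j}_k}{|\phi_i|_k\,|\phi_j|_k}
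  \Bigr)_{0\leq i,j\leq\kappa}.
\]
The diagonal entries equal $1$, so $0\leq\lambda_k\leq1$.

\begin{theorem}\label{thm:cond}
Fix the design and two indices $m\leq M$ in $\K$, and put
$\lambda=\min_{m\leq k\leq M}\lambda_k$. Suppose that $\|f\|_\infty\leq\alpha$,
that some $P\in V$ satisfies $|f(x)-P(x)|\leq b$ for $|x-x_0|\leq d_M$, and that
\[
  m\lambda\geq1,\qquad mb^2\leq\sigma^2\log m .
\]
Then, with $C=C(p,\kappa,a)$,
\[
  \E\bigl\{|\wh f_n(x_0)-f(x_0)|^p\bigm|\mathfrak X_n\bigr\}^{1/p}
  \leq\frac C\lambda\Bigl(b+\frac\sigma{\sqrt m}
  +\sigma\sqrt{\frac{\log n}M}\Bigr)+\frac{C(\alpha+\sigma)}m .
\]
\end{theorem}

\subsection{Regularly varying design}

\begin{definition}
For $\beta>-1$, we write $\mu\in\mathcal R(x_0,\beta)$ if $\mu(x)=\nu(|x-x_0|)$
near $x_0$ for some $\nu\in\RV(\beta)$. We then put $F(h)=\int_0^h\nu(t)\,dt$.
\end{definition}

Let $h_n$ be the smallest positive solution of the first equation below, and
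define the rate $r_n$ by the second:
\begin{equation}\label{eq:balance}
  2nF(h_n)\,\omega(h_n)^2=\sigma^2\log n,\qquad r_n=\omega(h_n).
\end{equation}
Let $c_q$ be the $q$-th moment of the density $\frac{\beta+1}2|u|^\beta$ on
$[-1,1]$. Thus $c_q=(\beta+1)/(q+\beta+1)$ for even $q$, and $c_q=0$ for odd $q$.
Let $\lambda_{\kappa,\beta}$ be the smallest eigenvalue of
$(c_{i+j}/\sqrt{c_{2i}c_{2j}})_{0\leq i,j\leq\kappa}$. This is the Gram matrix of
linearly independent functions, so $\lambda_{\kappa,\beta}>0$.

\begin{theorem}\label{thm:main}
Let $\beta>-1$, $\alpha>0$, $\varrho\geq1$, and let $\omega\in\RV(s)$ with
$0<s\leq\kappa+1$. For either grid and every $\mu\in\mathcal R(x_0,\beta)$,
\begin{equation}\label{eq:main}
  \limsup_n\sup_{f\in\Sigma_{\varrho h_n,\alpha}(x_0,\omega)}
  \E_f\bigl\{r_n^{-p}|\wh f_n(x_0)-f(x_0)|^p\bigr\}
  \leq C\lambda_{\kappa,\beta}^{-p},
\end{equation}
where $C=C(p,\kappa,a)$. With $\tau=s/(1+2s+\beta)$, there is a slowly varying
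function $\ell$, depending on $\omega$ and $\nu$, such that
\begin{equation}\label{eq:rate}
  r_n\sim\sigma^{2\tau}(\log n/n)^\tau\,\ell(\log n/n).
\end{equation}
\end{theorem}

\begin{remark}
Theorem~2 of [G] corresponds to $\K=\K_1^{\rm arith}$ and $\varrho>1$. In that
case $C$ depends on $p$ and $\kappa$ only, as it does there.
\end{remark}

For example, if $\omega(h)=rh^s$ and $\nu(t)=\nu_0t^\beta$, then
\eqref{eq:balance} gives
\[
  r_n=r^{1-2\tau}\Bigl(\frac{(\beta+1)\sigma^2\log n}{2\nu_0n}\Bigr)^\tau .
\]

\section{Optimality}\label{sec:opt}

The logarithm in \eqref{eq:balance} cannot be removed. For completeness we
include a version of theorem~3 of [G], which extends a result of Brown and Low
(1996). It plays no part in the upper bounds.

\begin{theorem}\label{thm:lower}
Let $\mu\in\mathcal R(x_0,\beta)$, $\delta>0$, $\omega(h)=rh^s$ and
$\omega'(h)=r'h^s$ with $0<r'<r$, and let $r_n$ be the rate attached to
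$\omega$. Suppose that estimators $T_n$ satisfy
$\E_{f_0}|T_n-f_0(x_0)|^p=O(n^{-\gamma}r_n^p)$ for some $\gamma>0$ and some
$f_0\in\mathcal F_\delta(x_0,\omega')$. Then
\[
  \liminf_n\sup_{f\in\mathcal F_\delta(x_0,\omega)}
  \E_f\bigl\{r_n^{-p}|T_n-f(x_0)|^p\bigr\}>0 .
\]
\end{theorem}

The exponent $\tau$ increases with $s$. Hence an estimator which is minimax, even
up to logarithms, on a class of larger smoothness satisfies the hypothesis with
$f_0=0$, and cannot converge faster than $r_n$ on $\mathcal F_\delta(x_0,\omega)$.

\section{Discussion}\label{sec:disc}

\subsection{On the procedure}

In [G], the coefficients of the $k$-th fit in the basis $(\phi_j)$ solve
\begin{equation}\label{eq:ridge}
  \bigl(\mathbf X_k+k^{-1/2}\ind{\{\lambda_{\min}(\mathbf X_k)\leq k^{-1/2}\}}
  \mathbf I\bigr)\theta=\mathbf Y_k,
\end{equation}
where $(\mathbf X_k)_{ij}=\ps{\phi_i}{\phi_j}_k/k$ and
$(\mathbf Y_k)_j=\ps{Y}{\phi_j}_k/k$. Write $\wt f_n(x_0)$ for the value at $x_0$
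of the fit selected by \eqref{eq:test} when these fits are used. Since
$\lambda_{\min}(\mathbf X_k)\leq d_k^{2\kappa}$, the ridge term acts on small
windows however well the points are spread. The proof of lemma~2 of [G], on the
other hand, applies \eqref{eq:normal} to all the smaller windows. This difficulty
cannot be overcome by a better proof.

\begin{proposition}\label{prop:ridge}
Take $\kappa=1$, $\sigma=1$, $x_0=1/2$, $\mu$ uniform, $\K=\K_1^{\rm arith}$ and
any $p\geq1$. Let $f_\zeta(x)=\zeta+x-x_0$. Then
\[
  \liminf_n\ n^{7/18}\sup_{|\zeta|\leq1/2}
  \E_{f_\zeta}|\wt f_n(x_0)-f_\zeta(x_0)|>0 .
\]
\end{proposition}

These functions lie in $\Sigma_{\delta,1}(x_0,\omega)$ for $\omega(h)=h^2$ and
every $\delta$, and here $r_n$ is of order $(\log n/n)^{2/5}$. As $7/18<2/5$, the
bound \eqref{eq:main} fails for $\wt f_n$.

\begin{itemize}
\item Our repair concerns only the windows on which the ridge term acts. On any
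other window \eqref{eq:ridge} yields $\wh P_k$, and $v_k\leq k^{-1/2}$, so the
cut-off in \eqref{eq:estimator} does nothing. For $\kappa=0$ and
$\K=\K_1^{\rm arith}$ the two estimators are identical. Like $\wt f_n$, the
estimator $\wh f_n$ uses neither $s$, $\omega$, $\mu$ nor the bound $\alpha$.

\item The missing scaling may well be a slip, since Ga\"iffas (2004) applies the
same ridge term to the rescaled basis $((x-x_0)/h)^j$. Our comments concern the
arXiv text [G]. We make no claim about the estimator in the later journal article
(Ga\"iffas, 2007).
\end{itemize}

\subsection{Comparison with previous results}

\begin{itemize}
\item Splitting the risk according to the position of the selected index is the
idea of Lepski (1990). Goldenshluger and Nemirovski (1997) and Spokoiny (1998)
developed it for local polynomials with deterministic designs, and tests of the
form \eqref{eq:test} go back to Spokoiny. Step~3 below is the argument of lemma~3
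of [G]. Chatterjee, Goswami and Mukherjee (2024) also obtain simple proofs from
unnormalised projections, for another rule and an equispaced design.

\item For degenerate designs, Ga\"iffas (2004), [G], and Delattre and Ga\"iffas
(2010) analyse data-driven bandwidths by introducing a random balancing bandwidth
and then finding its deterministic equivalent. The pair $(m,M)$ removes this
stage, which occupies lemmas~8 and~9 of [G]. It is also the reason why
$\varrho=1$ and geometric grids cost nothing; section~6.1 of [G] requires an
extra eigenvalue assumption for such grids.

\item Theorem~\ref{thm:cond} has the role of theorem~1 of [G], but it is a
different statement, since it involves $\lambda_k$ over a range of windows. We
test acceptance at $m$, which is smaller than the balancing index by a factor of
order $\log n$. The bias in every test is then bounded by $b\sqrt m$, and no
comparison of averages over different windows is needed.

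\item The remaining ingredients are classical. Nearest neighbour windows were
used for adaptation to the design by Guerre (2000); for their conditional law see
Biau and Devroye (2015). The covariance identity in step~2 is the Gauss--Markov
property of nested least squares estimators, familiar from Brown, Durbin and
Evans (1975) and Hausman (1978). Delattre and Ga\"iffas (2010) exclude windows of
large variance by a device similar to our cut-off.
\end{itemize}

\section{Proofs}\label{sec:proofs}

The letter $C$ denotes constants that depend only on $p$, $\kappa$ and $a$.

\subsection{Preparatory results and proof of theorem~\ref{thm:cond}}
\label{sec:proof1}

We work given the design, and $\|\cdot\|_p$ is the conditional $L^p$ norm. Put
$\Delta=|\wh f_n(x_0)-f(x_0)|$. The cut-off gives
$|\wh f_n(x_0)|\leq|\wh P_{\wh k}|_{\wh k}\leq|Y|_{\wh k}$. Minkowski's
inequality applied to $\sum_{i\leq k}Y_i^2$ therefore shows that, for any design
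and any $k\leq n$,
\begin{equation}\label{eq:crude}
  \|\Delta\ind{\{\wh k\leq k\}}\|_{2p}\leq\alpha+\bigl\||Y|_k\bigr\|_{2p}
  \leq C(\alpha+\sigma)\sqrt k .
\end{equation}
Next, write $Q\in V$ as $Q=\sum_j\theta_j\phi_j/|\phi_j|_k$. Then
$Q(x_0)=\theta_0/\sqrt k$, $|Q|_k^2=\theta^{\top}\G_k\theta$ and
$(\G_k\theta)_j=\ps{Q}{\phi_j}_k/|\phi_j|_k$. Hence, if $\lambda_k>0$,
\begin{equation}\label{eq:eig}
  v_k\leq\frac1{k\lambda_k},\qquad
  \max_j|\theta_j|\leq\frac{\sqrt{\kappa+1}}{\lambda_k}
  \max_j\frac{|\ps{Q}{\phi_j}_k|}{|\phi_j|_k}.
\end{equation}

\begin{proof}[Proof of theorem~\ref{thm:cond}]
Put $g=f-P$. If $\wh k\geq m$, then $v_{\wh k}\leq v_m\leq1/(m\lambda)\leq1$, so
that $\wh f_n(x_0)=\wh P_{\wh k}(x_0)$. Consequently
\[
  \Delta\leq\Delta\ind{\{\wh k<m\}}
  +\max_{m\leq k\leq M}|\wh P_k(x_0)-f(x_0)|
  +|\wh P_{\wh k}(x_0)-\wh P_M(x_0)|\ind{\{\wh k>M\}} .
\]
We bound the three terms in turn.

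\smallskip\noindent\emph{Step 1: below $m$.}
Let $\Pi$ be the orthogonal projection of $\mathbb R^m$ onto the vectors of
values of $V$. For $l\leq m$ and $j\leq\kappa$, let $u\in\mathbb R^m$ be the unit
vector with $u_i=\ind{\{i\leq l\}}\phi_j(X_i)/|\phi_j|_l$. By \eqref{eq:normal}
at the index $l$,
\[
  \frac{\ps{\wh P_l-\wh P_m}{\phi_j}_l}{|\phi_j|_l}
  =\ps{(I-\Pi)Y}{u}_m=\ps{g+\xi}{(I-\Pi)u}_m .
\]
This variable is Gaussian, with variance at most $\sigma^2$ and mean at most
$b\sqrt m\leq\sigma\sqrt{\log m}$ in absolute value. By \eqref{eq:thr}, its
absolute value exceeds $\sigma t_{l,m}$ with probability at most
$2m^{-(A-1)^2/2}\leq2m^{-4(1+2p)}$. There are at most $(\kappa+1)m$ tests, so $m$
is rejected with probability at most $Cm^{-8p}$. The Cauchy--Schwarz inequality
and \eqref{eq:crude} give
\[
  \|\Delta\ind{\{\wh k<m\}}\|_p\leq C(\alpha+\sigma)m^{1/2-4}
  \leq C(\alpha+\sigma)/m .
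\]

\smallskip\noindent\emph{Step 2: between $m$ and $M$.}
For $m\leq k\leq M$ we have $\lambda_k>0$, so there is $K_k\in V$ with
$\ps{K_k}{Q}_k=Q(x_0)$ for all $Q\in V$. It satisfies $K_k(x_0)=|K_k|_k^2=v_k$.
By \eqref{eq:normal}, $\wh P_k(x_0)=\ps{K_k}{Y}_k$, that is,
\[
  \wh P_k(x_0)-f(x_0)=\ps{K_k}{g}_k-g(x_0)+Z_k,\qquad Z_k=\ps{K_k}{\xi}_k .
\]
By \eqref{eq:eig}, the deterministic part is at most
$b\sqrt{kv_k}+b\leq2b/\sqrt\lambda$ in absolute value. For $m\leq l\leq k\leq M$,
\[
  \operatorname{Cov}(Z_l,Z_k)=\sigma^2\ps{K_l}{K_k}_l=\sigma^2K_k(x_0)
  =\sigma^2\min(v_l,v_k).
\]
Thus $(Z_k)$ has the law of $(\sigma B(v_k))$, where $B$ is a standard Brownian
motion. Since $v_k\leq v_m$ and $\sup_{[0,1]}|B|$ has all moments, scaling gives
$\|\max_k|Z_k|\|_p\leq C\sigma\sqrt{v_m}\leq C\sigma/\sqrt{m\lambda}$.

\smallskip\noindent\emph{Step 3: beyond $M$.}
If $\wh k>M$, then $\wh k$ passes the tests \eqref{eq:test} with $l=M$. Apply
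\eqref{eq:eig} at the index $M$ to $Q=\wh P_{\wh k}-\wh P_M$, and use
\eqref{eq:thr}:
\[
  |Q(x_0)|\leq\frac{\sqrt{\kappa+1}}{\lambda\sqrt M}\,\sigma t_{M,\wh k}
  \leq\frac{C\sigma}\lambda\sqrt{\frac{\log n}M}.
\]
As $\lambda\leq1$, the three bounds add up to the one stated.
\end{proof}

\subsection{Preparatory results and proof of theorem~\ref{thm:main}}
\label{sec:proof2}

We use two standard inequalities (see Boucheron, Lugosi and Massart, 2013).
Chernoff's bound says that a binomial variable $S$ satisfies
$\Prob\{S\leq\E S/2\}\leq e^{-\E S/8}$. Hoeffding's says that the average of $k$
independent variables in $[-1,1]$ deviates from its mean by more than
$\varepsilon$ with probability at most $2e^{-k\varepsilon^2/2}$.

\begin{lemma}\label{lem:design}
Let $\mu\in\mathcal R(x_0,\beta)$. There are $h_0,c>0$, depending on $\mu$ and
$\kappa$, such that for all $h\leq h_0$ and all integers
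$1\leq m\leq M\leq nF(h)$ the event
\[
  \mathcal E=\Bigl\{d_{M+1}\leq h,\ \min_{m\leq k\leq M}\lambda_k
  \geq\lambda_{\kappa,\beta}/2\Bigr\}
\]
satisfies $\Prob(\mathcal E^c)\leq(4\kappa+1)\,n\,e^{-cm}$.
\end{lemma}

\begin{proof}
Take $h_0$ so small that $\mu(x)=\nu(|x-x_0|)$ for $|x-x_0|\leq h_0$. The number
of design points within $h$ of $x_0$ is binomial with mean $2nF(h)\geq2M$. Hence
$M<n$ and $\Prob\{d_{M+1}>h\}\leq e^{-m/4}$.

Fix $k\in[m,M]$ and condition on $d_{k+1}=t\leq h$. The $k$ nearest points, taken
in their original order, are then independent with law $\mu$ conditioned on
$|x-x_0|<t$. (Condition also on their labels and on the other points; the joint
density factorises.) The variables $U_i=(X_i-x_0)/t$ lie in $[-1,1]$ and are
symmetric. For even $q$, Karamata's theorem \eqref{eq:karamata} gives
\[
  \E\{U_i^q\mid d_{k+1}=t\}=\frac{\int_0^ty^q\nu(y)\,dy}{t^qF(t)}
  \longrightarrow c_q\qquad(t\to0).
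\]
Put $\wh c_q=k^{-1}\sum_{i\leq k}U_i^q$. The entries of $\G_k$ are
$\wh c_{i+j}/\sqrt{\wh c_{2i}\wh c_{2j}}$. By continuity, there is
$\varepsilon=\varepsilon(\kappa,\beta)\in(0,1/2]$ such that
$\lambda_k\geq\lambda_{\kappa,\beta}/2$ whenever $|\wh c_q-c_q|\leq2\varepsilon$
for $1\leq q\leq2\kappa$. Decrease $h_0$ so that the conditional means of these
$\wh c_q$ are within $\varepsilon$ of $c_q$ for all $t\leq h_0$. Hoeffding's
inequality yields
\[
  \Prob\{\lambda_k<\lambda_{\kappa,\beta}/2,\ d_{k+1}\leq h\}
  \leq4\kappa e^{-k\varepsilon^2/2}.
\]
Since $d_{k+1}\leq d_{M+1}$, a sum over $k$ proves the lemma with
$c=\varepsilon^2/2$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
We use the facts in the appendix. The function $R=\omega^2F$ belongs to
$\RV(1+2s+\beta)$ and tends to $0$ at $0$. So $h_n$ exists for large $n$, tends
to $0$, and satisfies $h_n\sim R^-(\sigma^2\log n/(2n))$. As
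$\omega\circ R^-\in\RV(\tau)$, we get \eqref{eq:rate} with
$\ell(y)=y^{-\tau}\omega(R^-(y/2))$. In particular $r_n=n^{-\tau+o(1)}$.

Let $m$ be the smallest element of $\K$ which is at least $\sigma^2/r_n^2$. Let
$M$ be the largest one which is at most $nF(h_n)=\sigma^2\log n/(2r_n^2)$. Both
of these levels tend to infinity and are $o(n)$. Hence, for either grid and large
$n$,
\[
  \frac{\sigma^2}{r_n^2}\leq m\leq\frac{2a\sigma^2}{r_n^2}
  \leq\frac{\sigma^2\log n}{4ar_n^2}\leq M .
\]
Let $\mathcal E$ be the event of lemma~\ref{lem:design} with $h=h_n$, and let
$f\in\Sigma_{\varrho h_n,\alpha}(x_0,\omega)$. Since $s\leq\kappa+1$, some
$P\in V$ is within $b=r_n$ of $f$ on $[x_0-h_n,x_0+h_n]$. For large $n$ we have
$mb^2\leq2a\sigma^2\leq\sigma^2\log m$ and $m\lambda_{\kappa,\beta}\geq2$. So
theorem~\ref{thm:cond} applies on $\mathcal E$ and gives
\[
  \E_f\{\Delta^p\ind{\mathcal E}\}^{1/p}
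  \leq C\lambda_{\kappa,\beta}^{-1}\,r_n+C(\alpha+\sigma)\sigma^{-2}r_n^2 .
\]
On the complement, \eqref{eq:crude} with $k=n$ and lemma~\ref{lem:design} give
\[
  \E_f\{\Delta^p\ind{\mathcal E^c}\}
  \leq C(\alpha+\sigma)^pn^{p/2+1}e^{-cm}=o(r_n^p),
\]
because $m=n^{2\tau+o(1)}$. Both bounds are uniform in $f$, and \eqref{eq:main}
follows.
\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of theorem~\ref{thm:lower}]
Let $\varepsilon=\min(1-r'/r,\sqrt\gamma)$ and
$f_1=f_0+\varepsilon r_n\ind{[x_0-h_n,x_0+h_n]}$. On a window of radius
$h\leq h_n$ the added term is constant. On a larger window it is at most
$(r-r')h^s$. Thus $f_1\in\mathcal F_\delta(x_0,\omega)$. By \eqref{eq:balance},
for large $n$ the Kullback--Leibler divergence of $\Prob_{f_1}$ from
$\Prob_{f_0}$ is
\[
  \mathrm{KL}=\frac{n\varepsilon^2r_n^2\cdot2F(h_n)}{2\sigma^2}
  =\frac{\varepsilon^2}2\log n .
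\]
By Markov's inequality, the event $D=\{|T_n-f_0(x_0)|\geq\varepsilon r_n/2\}$ has
$\Prob_{f_0}(D)=O(n^{-\gamma})$. The divergence does not increase when only
$\ind D$ is observed, whence
$\Prob_{f_1}(D)\log(1/\Prob_{f_0}(D))\leq\mathrm{KL}+\log2$. Therefore
$\limsup_n\Prob_{f_1}(D)\leq1/2$. Outside $D$ we have
$|T_n-f_1(x_0)|\geq\varepsilon r_n/2$, which ends the proof.
\end{proof}

\subsection{Computation of the counterexample}

\begin{proof}[Proof of proposition~\ref{prop:ridge}]
Let $L=[n^{7/9}]$, $\zeta_n=(2L)^{-1/2}$ and $\zeta\in\{0,\zeta_n\}$. We first
show that, with probability tending to one, no index $k'\geq2L$ is accepted.

For $k\in\{L,2L\}$ put $\eta=k^{-1/2}\asymp n^{-7/18}$ and
$h=k/(2n)\asymp n^{-2/9}$, so that $h^2\ll\eta\ll h$. Given $d_{k+1}$, the $k$
nearest points are independent and uniform on $[x_0-d_{k+1},x_0+d_{k+1}]$, and
$d_{k+1}/h\to1$ in probability. Hence the averages $z_q=\ps{\phi_1^q}{1}_k/k$ and
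$y_j=\ps{Y}{\phi_j}_k/k$ satisfy
\[
  z_1=O_{\Prob}(h\eta),\qquad y_0=O_{\Prob}(\eta),\qquad
  z_2\sim y_1\sim h^2/3,
\]
where equivalences hold in probability. In particular $\lambda_k\to1$ in
probability. Moreover $\lambda_{\min}(\mathbf X_k)\leq z_2\leq\eta$ with
probability tending to one, and then the ridge term acts. Solving
\eqref{eq:ridge}, we find that the slope of the fit is
\[
  S_k=\frac{(1+\eta)y_1-z_1y_0}{(1+\eta)(z_2+\eta)-z_1^2}
  \sim\frac{h^2}{3\eta}=\frac{k^{5/2}}{12n^2}.
\]
So $S_{2L}-S_L$ is of exact order $n^{-1/18}$. But if some $k'\geq2L$ is
accepted, then \eqref{eq:test}, \eqref{eq:thr} and \eqref{eq:eig} force its slope
to be within
\[
  \frac{C\sqrt{\log n}}{\lambda_k\sqrt{kz_2}}
  =O_{\Prob}\bigl(n^{-1/6}\sqrt{\log n}\bigr)
\]
of $S_k$, both for $k=L$ and for $k=2L$. The probability of this tends to zero.

Thus, with probability tending to one, $\wt f_n(x_0)$ equals the estimator $T_n$
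obtained by restricting the grid to $k<2L$. The latter depends only on the design
and on $Y_1,\dots,Y_{2L}$. Given the design, the laws of these responses for
$\zeta=0$ and $\zeta=\zeta_n$ are Gaussian, with identity covariance and means at
distance $1$. Their total variation distance is less than $1/2$. So for one of
the two values of $\zeta$ we have $|T_n-\zeta|\geq\zeta_n/2$ with probability at
least $1/4$. As $\zeta_n\asymp n^{-7/18}$, the proposition follows.
\end{proof}

\appendix

\section{Some facts on regular variation}

The following statements are in chapter~1 of Bingham, Goldie and Teugels (1989),
after the change of variable $h\mapsto1/h$. Let $R\in\RV(\gamma)$ and
$R_1\in\RV(\gamma_1)$. All limits are taken as $h\to0$.
\begin{itemize}
\item We have $R(h)=h^{\gamma+o(1)}$, and $R(h')\sim R(h)$ whenever $h'\sim h$.
\item We have $RR_1\in\RV(\gamma+\gamma_1)$. If $\gamma_1>0$, then also
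$R\circ R_1\in\RV(\gamma\gamma_1)$.
\item If $\gamma>0$, there is $R^-\in\RV(1/\gamma)$ with $R^-(R(h))\sim h$.
\item (Karamata's theorem.) If $q+\gamma>-1$, then
\begin{equation}\label{eq:karamata}
  \int_0^hy^qR(y)\,dy\sim\frac{h^{q+1}R(h)}{q+\gamma+1}.
\end{equation}
In particular $F\in\RV(\beta+1)$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BD} G. Biau and L. Devroye (2015). \emph{Lectures on the Nearest
Neighbor Method}. Springer.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels (1989).
\emph{Regular Variation}. Cambridge University Press.

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart (2013). \emph{Concentration
Inequalities}. Oxford University Press.

\bibitem{BL} L. D. Brown and M. G. Low (1996). A constrained risk inequality with
applications to nonparametric functional estimation. \emph{Ann. Statist.} 24,
2524--2535.

\bibitem{BDE} R. L. Brown, J. Durbin and J. M. Evans (1975). Techniques for
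testing the constancy of regression relationships over time. \emph{J. Roy.
Statist. Soc. Ser. B} 37, 149--192.

\bibitem{CGM} S. Chatterjee, S. Goswami and S. S. Mukherjee (2024). A new
approach to locally adaptive polynomial regression. arXiv:2412.19802.

\bibitem{DG} S. Delattre and S. Ga\"iffas (2010). Nonparametric regression with
martingale increment errors. arXiv:1010.6209.

\bibitem{G04} S. Ga\"iffas (2004). Convergence rates for pointwise curve
estimation with a degenerate design. arXiv:math/0410354; \emph{Math. Methods
Statist.} 14 (2005).

\bibitem[G]{G05} S. Ga\"iffas (2005). On pointwise adaptive curve estimation with
a degenerate random design. arXiv:math/0503715.

\bibitem{G07} S. Ga\"iffas (2007). On pointwise adaptive curve estimation based
on inhomogeneous data. \emph{ESAIM Probab. Stat.} 11, 344--364.

\bibitem{GN} A. Goldenshluger and A. Nemirovski (1997). On spatially adaptive
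estimation of nonparametric regression. \emph{Math. Methods Statist.} 6,
135--170.

\bibitem{Gu} E. Guerre (2000). Design adaptive nearest neighbor regression
estimation. \emph{J. Multivariate Anal.} 75, 219--244.

\bibitem{H} J. A. Hausman (1978). Specification tests in econometrics.
\emph{Econometrica} 46, 1251--1271.

\bibitem{L} O. V. Lepski (1990). On a problem of adaptive estimation in Gaussian
white noise. \emph{Theory Probab. Appl.} 35, 454--466.

\bibitem{S} V. G. Spokoiny (1998). Estimation of a function with discontinuities
via local polynomial fit with an adaptive window choice. \emph{Ann. Statist.} 26,
1356--1378.

\end{thebibliography}

\end{document}
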